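\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Fractional powers of stepping operators of arbitrary order. Legendre and Jacobi functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Durand used integrals over one-parameter groups to define fractional powers of four first-order stepping operators for the associated Legendre functions. We extend his Weyl-type construction to every stepping operator $D$ of the Legendre and Jacobi functions, of any order and in any direction in the space of parameters. The series for $e^{-uD}$ diverges in general when the order exceeds one. We show that it is Borel summable, and that the integral of its sum defines an operator $D^\lambda$ on all solutions, meromorphic in all parameters. We prove the product rule, find the poles and the kernel, and evaluate $D^\lambda$ in closed form for real and complex arguments. The results give single integrals for the exponentials, and show exactly when the Legendre functions of the two kinds are mixed.
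\end{abstract}

\section{Introduction}
\label{sec:intro}

The differential recurrence relations of a classical family of special functions come from a Lie algebra of differential operators, whose root vectors step the indices by integers. Durand \cite{DurandI,DurandII} raised such an operator $D$ to a complex power by integrating over the group that it generates,
\begin{equation}
\label{Durand}
D^\lambda F=\frac{e^{i\pi\lambda}\Gamma(\lambda+1)}{2\pi i}\int_{(\infty,0+,\infty)}\frac{du}{u^{\lambda+1}}\,e^{-uD}F .
\end{equation}
The main result of \cite{DurandII} is the evaluation of this Weyl-type integral for four elements of the conformal extension of so(2,1). The operators $M_\pm^\lambda$ change the order $\mu$ of an associated Legendre function $F_\nu^\mu$, while $K_3^\lambda$ and $P_3^\lambda$ change its degree $\nu$. They reproduce $P_\nu^\mu$ and $Q_\nu^\mu$ in six of the eight cases, and mix them in the other two.

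Cohl and Costas-Santos later studied the integer powers, positive and negative, for Legendre and Jacobi functions \cite{CCS1,CCS2}, and Durand derived and extended their Legendre relations with the same four operators \cite{Durand22}. The most complete results known to us are those of Koornwinder \cite{Koornwinder15}, who obtained a fractional version of each first-order recurrence relation for the Gauss hypergeometric function and for each of the six standard solutions.

All of this work concerns operators of first order. Their exponentials are changes of variable, and they step the parameters in only finitely many directions. Durand points out at the end of \cite{DurandII} that there are also stepping operators of second order, for which (\ref{Durand}) is only formal because the action of the exponential is not known in general. An example is the Bessel operator used for Jacobi polynomials in \cite{Koornwinder74}. Fractional powers of this and related operators have been constructed on function spaces by other means \cite{Sprinkhuizen,McBride}.

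We remove the restriction on the order here. For each pair of integers $(m,n)\neq(0,0)$ there is an essentially unique operator $D_{m,n}$ which steps $(\nu,\mu)$ to $(\nu+m,\mu+n)$. Its order is $\max(|m|,|n|)$. We show that its exponential exists as a Borel sum, and that the Weyl-type integral carries every solution of the Legendre equation to a solution with indices $(\nu+m\lambda,\mu+n\lambda)$. For $m\geq n\geq0$ and $z>1$, for example,
\[
D_{m,n}^\lambda\,e^{-i\pi\mu}Q_\nu^\mu(z)=\frac{\Gamma(\nu-\mu+1+(m-n)\lambda)}{\Gamma(\nu-\mu+1)}\,e^{-i\pi(\mu+n\lambda)}Q_{\nu+m\lambda}^{\mu+n\lambda}(z).
\]
The Weyl-type relations of \cite{DurandII} are the cases $|m|+|n|=1$. We obtain the corresponding results for all stepping operators of the three-parameter Jacobi, or Gauss hypergeometric, family. This settles the question of the exponentials for the Legendre, Gegenbauer, and Jacobi functions.

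The tools are classical. The solution of difference equations by Mellin transforms goes back to Pincherle and N\"orlund \cite{Norlund}, and the passage between a power series and an interpolation of its coefficients is Ramanujan's master theorem \cite{Hardy}. Contiguity operators for general integer shifts are treated in \cite{Vidunas,Ebisu,Iwasaki}, and we claim no novelty for their algebraic properties. The use of trajectories and recessive solutions in \S\ref{sec:Jacobi} is borrowed from WKB theory; see in particular \cite{ATT}.

We prove a general existence theorem in \S\ref{sec:frac}. We then classify the stepping operators for the Legendre functions in \S\ref{sec:Legendre}, and evaluate their powers and exponentials in \S\ref{sec:change}. Jacobi functions and complex arguments are treated in \S\ref{sec:Jacobi}. Throughout, $(x)_y=\Gamma(x+y)/\Gamma(x)$, $(x)_0=1$, and $C$ and $\epsilon$ denote positive constants.

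\section{Fractional operators of higher order}
\label{sec:frac}

\subsection{Definitions}

Let $V_s$, $s\in\mathbb{C}$, be the space of solutions $f=(f_1,\dots,f_r)$ of a system $df/dz=A(z,s)f$ on a disc. A \emph{stepping operator} is a family of maps
\[
D:V_s\to V_{s+1},\qquad Df=B(z,s)f .
\]
We assume that $A$ and $B$ are polynomials in $s$ with coefficients holomorphic in $z$. Integer powers $D^j:V_s\to V_{s+j}$ are defined by composition. For a second-order equation we take $f=(F,F')$ and use the equation to eliminate higher derivatives.

We call $D$ \emph{regular of order} $k\geq1$ if there are integers $d_1,\dots,d_r$ such that
\begin{equation}
\label{degrees}
\deg_sB_{ij}\leq k+d_i-d_j,
\end{equation}
and the \emph{leading matrix} $B^0(z)$, formed from the coefficients of $s^{k+d_i-d_j}$, is invertible. The eigenvalues $\rho(z)$ of $B^0$ are the \emph{multipliers} of $D$. A real angle $\phi$ is \emph{admissible} at $z_0$ if no $e^{i\phi}\rho(z_0)$ is a negative real number. This excludes at most $r$ angles modulo $2\pi$.

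By $e^{-uD}f$ we mean a function $E(u)$, holomorphic in an infinite sector $|\arg u-\phi|<(k-1)\pi/2+\epsilon$ on the Riemann surface of $\log u$, such that
\begin{equation}
\label{Gevrey}
\Bigl|E(u)-\sum_{j<N}\frac{(-u)^j}{j!}D^jf\Bigr|\leq C^{N+1}(N!)^{k-1}|u|^N
\end{equation}
for $|u|\leq1$ and all $N$. For $k=1$ this says that the Taylor series converges to $E$ for small $u$. For $k\geq2$ there is at most one such function by Watson's theorem, and it is the Borel sum of the series \cite{Balser}. We define
\begin{equation}
\label{Weyl}
D^\lambda f=\frac{1}{\Gamma(N-\lambda)}\int_0^{\infty e^{i\phi}}u^{N-\lambda-1}\,e^{-uD}D^Nf\,du,
\end{equation}
where $N\geq0$ is an integer greater than $\re\lambda$. For $k=1$ this is (\ref{Durand}) after $N$ partial integrations, with the contour taken in the direction $\phi$.

Finally, let $\cC_k$ be the class of functions which are holomorphic in some right half plane and satisfy there a bound
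\begin{equation}
\label{class}
|g(\lambda)|\leq C\,|\Gamma(1+\lambda)|^k\,e^{C\re\lambda+(\pi-\epsilon)|\im\lambda|}.
\end{equation}
By Stirling's formula, the class is unchanged if $\Gamma(1+\lambda)^k$ is replaced by a product $\prod\Gamma(x_i+c_i\lambda)^{\pm1}$ with $c_i>0$ and $\sum\pm c_i=k$. It is a vector space, stable under translation and under multiplication by polynomials. Carlson's theorem (\cite{Titchmarsh}, \S5.8), applied to $g/\Gamma(1+\lambda)^k$, shows that \emph{a function in $\cC_k$ which vanishes at all large integers is zero}.

\subsection{Existence and the product rule}
\label{subsec:existence}

Let $Z$ be the set of zeros of the polynomial $\det B(z,s)$, which has degree $rk$ in $s$. These are the values of $s$ for which $D$ is not invertible on $V_s$, so $Z$ does not depend on $z$. Put
\[
\Sigma=\{s:\ s+j\in Z\ \text{for some integer}\ j\geq0\}.
\]

\begin{theorem}
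\label{thm:general}
Let $D$ be regular of order $k$, and let $\phi$ be admissible at $z_0$. The following statements hold for $z$ near $z_0$, all $s\in\mathbb{C}$, and all $f\in V_s$.
\begin{enumerate}
\item[(a)] The exponential $e^{-uD}f$ exists. The integral (\ref{Weyl}) converges for $\re(s+\lambda)>\max\re Z$ and is independent of $N$. It continues to a linear map $D^\lambda:V_s\to V_{s+\lambda}$ which is meromorphic in $(s,\lambda)$ and holomorphic for $s+\lambda\notin\Sigma$.
\item[(b)] Away from that singular set, $D^\kappa D^\lambda=D^{\kappa+\lambda}$, and $D^\lambda$ is the ordinary power for $\lambda=0,1,2,\dots$.
\item[(c)] For $s+\lambda\notin\Sigma$, the kernel of $D^\lambda$ consists of the solutions annihilated by some integer power of $D$. Thus $D^\lambda$ is invertible exactly when $s\notin\Sigma$. If $s\notin\Sigma$, every $\lambda$ with $s+\lambda\in\Sigma$ is a pole.
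\item[(d)] The function $e^{i\phi\lambda}D^\lambda f(z)$ is the only function of class $\cC_k$ with the values $e^{i\phi j}D^jf(z)$ at all large integers $j$. For large $N$,
\begin{equation}
\label{MB}
e^{-uD}f=\sum_{j<N}\frac{(-u)^j}{j!}D^jf+\frac1{2\pi i}\int_{\re\lambda=N-\frac12}\Gamma(-\lambda)\,u^\lambda D^\lambda f\,d\lambda .
\end{equation}
\end{enumerate}
If $A$ and $B$ depend polynomially on further parameters which affect neither (\ref{degrees}) nor $B^0$, the holomorphy in (a) includes those parameters.
\end{theorem}

\begin{proof}
Replacing $D$ by $e^{i\phi}D$ and $\phi$ by $0$ multiplies (\ref{Weyl}) by $e^{i\phi\lambda}$, so we take $\phi=0$. The estimates below are uniform for $z$ near $z_0$, and for $s$, $f(z_0)$, and any further parameters in compact sets.

\emph{A convergent generating function.} Divide the $i$th component of $D^jf$ by $(j+1)^{d_i}$. By (\ref{degrees}), the norm of the resulting vector grows by at most a factor $C(j+1)^k$ when $j$ increases by one. Hence $|D^jf|\leq C^{j+1}(j!)^k$, and
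\[
G(w)=\sum_{j=0}^\infty\frac{(-w)^j}{(j!)^k}D^jf
\]
converges for small $w$. With $\vartheta=w\,d/dw$, the relation $D^{j+1}f=B(z,s+j)D^jf$ becomes $\vartheta^kG=-wB(z,s+\vartheta)G$. Put $d=\max d_i$ and $n_i=k+d-d_i$. Applying $\vartheta^{d-d_i}$ to the $i$th row gives
\[
\vartheta^{n_i}G_i=-w\sum_j(\vartheta+1)^{d-d_i}B_{ij}(z,s+\vartheta)\,G_j .
\]
The polynomial in $\vartheta$ which acts on $G_j$ has degree at most $n_j$, and the coefficient of $\vartheta^{n_j}$ in it is $B^0_{ij}$. We can therefore solve for the highest derivatives. The vector $Y=(\vartheta^iG_j)_{0\leq i<n_j}$ satisfies a system $\vartheta Y=\Lambda(w)Y$, in which the entries of $\Lambda$ are affine functions of those of $w(1+wB^0)^{-1}$. Since $B^0$ is invertible and has no negative eigenvalue, $\Lambda$ is holomorphic and bounded on a sector $|\arg w|\leq\epsilon$. Thus $G$ continues to that sector, and Gronwall's inequality gives $|G(w)|\leq C(1+|w|)^R$ there for some $R>0$.

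\emph{Interpolation.} Let the contour $H$ come from infinity along $\arg w=\epsilon$, follow a small circle counterclockwise, and return along $\arg w=2\pi-\epsilon$. For $\re\lambda\geq R+1$, put
\[
g(\lambda)=\frac{\Gamma(1+\lambda)^k}{2\pi i}\int_HG(w)\,(-w)^{-\lambda}\frac{dw}{w},\qquad|\arg(-w)|\leq\pi-\epsilon .
\]
Then $g$ satisfies (\ref{class}), and so does $\partial_zg$ by Cauchy's estimate. For an integer $\lambda=j$ the contour can be closed inside the sector, and $g(j)=D^jf$. Carlson's theorem now gives
\begin{equation}
\label{twoeqs}
\partial_zg(\lambda)=A(z,s+\lambda)\,g(\lambda),\qquad g(\lambda+1)=B(z,s+\lambda)\,g(\lambda),
\end{equation}
since both relations hold at large integers. The first says that $g(\lambda)\in V_{s+\lambda}$. The second continues $g$ meromorphically to all $\lambda$, with poles only for $s+\lambda\in\Sigma$. It also shows that $g(j)=D^jf$ for every integer $j\geq0$ with $s+j\notin\Sigma$.

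\emph{Algebraic properties.} Write $D^\lambda f$ for $g(\lambda)$; we identify this with (\ref{Weyl}) below. As functions of $\kappa$, both $D^\kappa(D^\lambda f)$ and $D^{\kappa+\lambda}f$ lie in $\cC_k$. They agree at large integers by (\ref{twoeqs}), and so are equal. This proves (b).

By (\ref{twoeqs}) and Carlson's theorem, $g(\lambda)=0$ at one point with $s+\lambda\notin\Sigma$ if and only if $g\equiv0$, that is, if and only if $D^jf=0$ for large $j$. Now let $s\notin\Sigma$ and $s+\lambda\in\Sigma$. For large $N$, the map $D^{\lambda+N}$ is invertible on $V_s$, while $D^N$ is not invertible on $V_{s+\lambda}$. If $D^\lambda$ were finite, (\ref{twoeqs}) would give $D^{\lambda+N}=D^ND^\lambda$, a contradiction. This proves (c).

\emph{The exponential.} Define $E(u)$ by the right side of (\ref{MB}). On the line $\lambda=N-\frac12+iy$,
\[
|\Gamma(-\lambda)\Gamma(1+\lambda)|=\frac{\pi}{\cosh\pi y},\qquad
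|\Gamma(1+\lambda)|\leq\frac{\Gamma(N+\frac12)}{(\cos\psi)^{N+1/2}}\,e^{-\psi|y|}
\]
for $0\leq\psi<\pi/2$. The inequality follows by rotating the path in Euler's integral. Choose $\psi$ with $(k-1)(\pi/2-\psi)<\epsilon/4$. For $|\arg u|\leq(k-1)\pi/2+\epsilon/2$, the integrand in (\ref{MB}) is then at most
\[
C^N(N!)^{k-1}|u|^{N-1/2}e^{-\epsilon|y|/4}.
\]
The residue of $\Gamma(-\lambda)$ at $\lambda=N$ is $-(-1)^N/N!$, so $E$ is independent of $N$. The estimate with $N+1$ in place of $N$ gives (\ref{Gevrey}) for large $N$, and hence for all $N$. Thus $E=e^{-uD}f$.

Finally, put $R_0=\max\re Z-\re s$, and take $N\geq0$ with $N>R_0$. The interpolating function for $D^Nf$ is $g(N+\kappa)$. It is holomorphic for $\re\kappa>R_0-N$ and equals $D^{N+j}f$ at every integer $j\geq0$. Its continuation by (\ref{twoeqs}) changes the bounds in vertical strips only by powers of $|\kappa|$. We can therefore move the contour in (\ref{MB}) to the left, and obtain
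\[
e^{-uD}D^Nf=\frac1{2\pi i}\int_{\re\kappa=c}\Gamma(-\kappa)\,g(N+\kappa)\,u^\kappa\,d\kappa,\qquad R_0-N<c<0 .
\]
Mellin inversion at $\kappa=\lambda-N$ shows that (\ref{Weyl}) converges absolutely and equals $g(\lambda)$ for $R_0<\re\lambda<N$. This completes (a) and (d).
\end{proof}

The summation cannot be avoided. The rescaled matrices in the first step, divided by $(j+1)^k$, tend to the invertible matrix $B^0$. Unless a power of $D$ annihilates $f$, we therefore have $|D^jf|\geq C^{-j}(j!)^k$ for large $j$, and the series for $e^{-uD}f$ diverges when $k\geq2$.

We will use two further consequences. First, the definition is pointwise in $z$, so $D^\lambda f$ is holomorphic along any path on which $\phi$ remains admissible. Second, if $p(s)=p_0\prod(s+x_i)$ is a nonzero polynomial, the operator $pD$ with matrix $pB$ is regular of order $k+\deg p$, and (d) gives
\begin{equation}
\label{scalar}
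(pD)^\lambda=p_0^\lambda\prod(s+x_i)_\lambda\,D^\lambda .
\end{equation}
The power on the left is taken in the direction $\phi-\arg p_0$.

\subsection{Products of first-order operators}
\label{subsec:products}

Consider a family $F''+a_1F'+a_2F=0$, where $a_i$ is a polynomial of degree at most $i$ in several parameters. Suppose that $X=\xi\,d/dz+\eta$ carries solutions to solutions with shifted parameters, where $\xi$ is independent of the parameters and $\eta$ is affine in them. On $(F,F')$ it acts by
\begin{equation}
\label{Xmatrix}
\begin{pmatrix}\eta&\xi\\ \eta'-\xi a_2&\ \eta+\xi'-\xi a_1\end{pmatrix}.
\end{equation}
On any line in parameter space, with coordinate $s$, this matrix satisfies (\ref{degrees}) with $k=1$ and $(d_1,d_2)=(0,1)$. Its leading matrix is
\[
\eta^0+\xi\begin{pmatrix}0&1\\-a_2^0&-a_1^0\end{pmatrix},
\]
where $\eta^0$, $a_1^0$, and $a_2^0$ are the coefficients of $s$, $s$, and $s^2$, respectively.

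Let $D$ be a product of $k$ such operators, and take the lines in the direction of its total shift. Leading matrices multiply, and $\det B^0$ is the coefficient of $s^{2k}$ in $\det B$. Hence \emph{$D$ is regular of order $k$ if $\det B$ has degree $2k$ in $s$}. Its multipliers are
\begin{equation}
\label{multipliers}
\rho=\prod(\eta^0+\xi\varpi),\qquad\varpi^2+a_1^0\varpi+a_2^0=0,
\end{equation}
with the product taken over the factors of $D$.

\section{Legendre functions and the conformal algebra}
\label{sec:Legendre}

Put $z=\cosh\theta$ and $S=\sinh\theta$. Let $V_\nu^\mu$ be the space of solutions of the associated Legendre equation
\begin{equation}
\label{Legendre}
\partial_\theta^2F+\frac zS\,\partial_\theta F-\Bigl[\nu(\nu+1)+\frac{\mu^2}{S^2}\Bigr]F=0 .
\end{equation}
The conformal algebra acts on the functions $x^\nu t^\mu F$ with $F\in V_\nu^\mu$ \cite{DurandII}; we suppress $x$ and $t$. We use its elements $M=M_+$, $K=-K_3$, and $L=[M,K]$, which act on $V_\nu^\mu$ as
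\[
M=-\partial_\theta+\frac{\mu z}{S},\qquad K=S\partial_\theta+(\nu+1)z,\qquad L=-z\partial_\theta-(\nu+1)S+\frac\mu S .
\]

Put $\sigma=\nu+\mu+1$. The solutions $P_\nu^{-\mu}$ and $\bQ_\nu^\mu=e^{-i\pi\mu}Q_\nu^\mu/\Gamma(\sigma)$ are entire in $\nu$ and $\mu$. The first is invariant under $\nu\to-\nu-1$, and the second under $\mu\to-\mu$. The standard recurrence relations (\cite{HTF}, \S3.8) give
\begin{equation}
\label{table}
\begin{aligned}
MP_\nu^{-\mu}&=\sigma(\mu-\nu)P_\nu^{-\mu-1},&\qquad M\bQ_\nu^\mu&=\sigma\,\bQ_\nu^{\mu+1},\\
KP_\nu^{-\mu}&=\sigma P_{\nu+1}^{-\mu},& K\bQ_\nu^\mu&=\sigma(\nu-\mu+1)\bQ_{\nu+1}^\mu,\\
LP_\nu^{-\mu}&=-\sigma(\sigma+1)P_{\nu+1}^{-\mu-1},& L\bQ_\nu^\mu&=\sigma(\sigma+1)\bQ_{\nu+1}^{\mu+1}.
\end{aligned}
\end{equation}
The bracket $\langle F_1,F_2\rangle=S(F_2\,\partial_\theta F_1-F_1\,\partial_\theta F_2)$ of two solutions is constant. We will need the relations (\cite{DLMF}, \S\S14.2 and 14.9)
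\begin{gather}
\label{Wronskian}
\langle P_\nu^{-\mu},\bQ_\nu^\mu\rangle=1/\Gamma(\sigma),\\
\label{connection}
\frac{\bQ_{-\nu-1}^\mu}{\Gamma(\sigma)}=\cos(\pi\nu)P_\nu^{-\mu}+\frac{\bQ_\nu^\mu}{\Gamma(\mu-\nu)},\qquad
\frac{P_\nu^\mu}{\Gamma(\sigma)}=\frac{P_\nu^{-\mu}}{\Gamma(\nu-\mu+1)}+\frac{2\sin\pi\mu}{\pi}\bQ_\nu^\mu .
\end{gather}

For integers $m,n\geq0$, not both zero, put $l=\min(m,n)$, $k=\max(m,n)$, and
\[
D_{m,n}=K^{m-l}M^{n-l}L^l:\ V_\nu^\mu\to V_{\nu+m}^{\mu+n}.
\]
Equation (\ref{Legendre}) is invariant under $\nu\to-\nu-1$ and under $\mu\to-\mu$. For general signs we obtain $D_{m,n}$ from $D_{|m|,|n|}$ by the first substitution if $m<0$ and by the second if $n<0$. In particular, $D_{0,-1}=-M_-$ and $D_{-1,0}=-P_3$. The formulas below are written for $m,n\geq0$, and the other cases follow by these substitutions.

By (\ref{table}) and (\ref{Wronskian}), the matrix $B$ of $D_{m,n}$ on $(F,\partial_\theta F)$ has determinant
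\begin{equation}
\label{det}
\det B=(-1)^l(\sigma)_{m+n}(\nu-\mu+1)_{m-l}(\mu-\nu)_{n-l}.
\end{equation}
On each line $(\nu+ms,\mu+ns)$ this has degree $m+n+|m-n|=2k$. Thus $D_{m,n}$ is regular of order $k$ at every $z\neq\pm1$. By (\ref{multipliers}), with $\varpi^2=m^2+n^2/S^2$, its multipliers are
\[
\rho_\pm=(mz\mp S\varpi)^{m-l}\Bigl(\frac{nz}S\pm\varpi\Bigr)^{n-l}\Bigl(\frac nS-mS\pm z\varpi\Bigr)^l .
\]
For each of the three expressions in parentheses, multiply the values for the two signs. The results are $m^2-n^2$, $n^2-m^2$, and $-(m+n)^2$. For $\theta>0$ and $\varpi>0$, it follows that
\begin{equation}
\label{signs}
\rho_+>0,\qquad(-1)^l\rho_->0 .
\end{equation}

There are essentially no other stepping operators. The next statement applies, in particular, to every element of nonzero weight in the enveloping algebra of the conformal algebra.

\begin{proposition}
\label{prop:all}
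Let $T$ be a differential operator in $\theta$ with coefficients rational in $e^\theta$ and polynomial in $\nu$ and $\mu$. Suppose that $T$ maps $V_\nu^\mu$ into $V_{\nu+m}^{\mu+n}$ for all $\nu,\mu$, where $(m,n)$ is a nonzero pair of integers. Then $T=p(\nu,\mu)D_{m,n}$ on $V_\nu^\mu$ for some polynomial $p$.
\end{proposition}

\begin{proof}
For generic $\nu$ and $\mu$, the endomorphism $D_{m,n}^{-1}T$ of $V_\nu^\mu$ has a matrix rational in $e^\theta$. It therefore commutes with continuation around $\theta=0$, and with continuation from $\theta>0$ to $\theta+2\pi i$. Each of these continuations has distinct eigenvalues. The eigenvectors are $P_\nu^{\pm\mu}$ for the first, and $\bQ_\nu^\mu$ and $\bQ_{-\nu-1}^\mu$ for the second. These four solutions are pairwise independent by (\ref{connection}), so $D_{m,n}^{-1}T$ is a scalar $p$, rational in $\nu$ and $\mu$. The determinant $p^2\det B$ of $T$ is a polynomial, and (\ref{det}) has no repeated factor. Hence $p$ is a polynomial.
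\end{proof}

In view of (\ref{scalar}), it remains only to evaluate $D_{m,n}^\lambda$.

\section{Change of the degree and order of $F_\nu^\mu$ using $D_{m,n}^\lambda$}
\label{sec:change}

\subsection{Weyl-type relations}

In this section $z>1$ and $S>0$. By (\ref{signs}), the admissible angles modulo $2\pi$ are those with $|\phi|<\pi$, except that $\phi=0$ is excluded when $l$ is odd. Put
\[
\nu_\lambda=\nu+m\lambda,\qquad\mu_\lambda=\mu+n\lambda,\qquad
\omega_\lambda=\begin{cases}1,&l\ \text{even},\\ e^{\mp i\pi\lambda},&l\ \text{odd},\ \pm\phi>0 .\end{cases}
\]
We call $\nu_\lambda+\mu_\lambda+1$ a \emph{critical index}. There is a second critical index if $m\neq n$, namely $\nu_\lambda-\mu_\lambda+1$ for $m>n$, and $\mu_\lambda-\nu_\lambda$ for $n>m$.

\begin{theorem}
\label{thm:Legendre}
The integral (\ref{Weyl}) for $D_{m,n}^\lambda$ converges on all of $V_\nu^\mu$ when the critical indices have positive real parts. It continues to all complex $\nu,\mu,\lambda$ for which no critical index is $0,-1,-2,\dots$, and
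\begin{align}
\label{DQ}
D_{m,n}^\lambda\bQ_\nu^\mu&=(\sigma)_{(m+n)\lambda}\,(\nu-\mu+1)_{(m-l)\lambda}\,\bQ_{\nu_\lambda}^{\mu_\lambda},\\
\label{DP}
D_{m,n}^\lambda P_\nu^{-\mu}&=\omega_\lambda\,(\sigma)_{(m+n)\lambda}\,(\mu-\nu)_{(n-l)\lambda}\,P_{\nu_\lambda}^{-\mu_\lambda}.
\end{align}
For every $F\in V_\nu^\mu$, even when $P_\nu^{-\mu}$ and $\bQ_\nu^\mu$ are dependent,
\begin{multline}
\label{DF}
D_{m,n}^\lambda F=\Gamma(\nu_\lambda+\mu_\lambda+1)\Bigl[\omega_\lambda(\mu-\nu)_{(n-l)\lambda}\,\langle F,\bQ_\nu^\mu\rangle\,P_{\nu_\lambda}^{-\mu_\lambda}\\
-(\nu-\mu+1)_{(m-l)\lambda}\,\langle F,P_\nu^{-\mu}\rangle\,\bQ_{\nu_\lambda}^{\mu_\lambda}\Bigr].
\end{multline}
\end{theorem}

\begin{proof}
The statements on convergence and continuation follow from Theorem~\ref{thm:general}(a) and (\ref{det}). By analytic continuation, it suffices to prove (\ref{DQ}) and (\ref{DP}) for $\re\nu>0$ and $\re\mu>0$. They hold for positive integers $\lambda$ by (\ref{table}). By Theorem~\ref{thm:general}(d), we need only show that their right sides, multiplied by $e^{i\phi\lambda}$, lie in $\cC_k$.

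We use the representations (\cite{HTF}, \S3.7)
\begin{align}
\label{Qint}
\bQ_\nu^\mu(z)&=\frac{S^\mu}{2^{\nu+1}\Gamma(\nu+1)}\int_{-1}^1\frac{(1-\tau^2)^\nu}{(z-\tau)^\sigma}\,d\tau,\\
\label{Pint}
P_\nu^{-\mu}(z)&=\frac{S^\mu}{2^\mu\sqrt\pi\,\Gamma(\mu+\frac12)}\int_{-1}^1\frac{(1-\tau^2)^{\mu-1/2}}{(z-\tau S)^\sigma}\,d\tau .
\end{align}
The right sides of (\ref{DQ}) and (\ref{DP}) are obtained from these by inserting the factors $c_Q(\lambda)R_Q^\lambda$ and $c_P(\lambda)R_P^\lambda$, respectively, where
\begin{equation}
\label{cR}
\begin{aligned}
c_Q(\lambda)&=\frac{(\sigma)_{(m+n)\lambda}(\nu-\mu+1)_{(m-l)\lambda}}{(\nu+1)_{m\lambda}},&\quad R_Q&=\frac{S^n(1-\tau^2)^m}{2^m(z-\tau)^{m+n}},\\
c_P(\lambda)&=\omega_\lambda\frac{(\sigma)_{(m+n)\lambda}(\mu-\nu)_{(n-l)\lambda}}{(\mu+\frac12)_{n\lambda}},& R_P&=\frac{S^n(1-\tau^2)^n}{2^n(z-\tau S)^{m+n}}.
\end{aligned}
\end{equation}
The functions $R_Q$ and $R_P$ are positive and bounded on $(-1,1)$, so the integrals containing their powers are $O(e^{C\re\lambda})$ for $\re\lambda\geq0$. In both $c_Q$ and $c_P$, the signed sum of the coefficients of $\lambda$ in the gamma functions is $m+n-l=k$. The remaining factors $e^{i\phi\lambda}$ and $e^{i\phi\lambda}\omega_\lambda$ have the form $e^{i\psi\lambda}$ with $|\psi|<\pi$. The bound (\ref{class}) follows.

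By (\ref{Wronskian}),
\[
F=\Gamma(\sigma)\bigl[\langle F,\bQ_\nu^\mu\rangle P_\nu^{-\mu}-\langle F,P_\nu^{-\mu}\rangle\bQ_\nu^\mu\bigr]
\]
when $\Gamma(\sigma)$ is finite. This gives (\ref{DF}) for those parameters. With the initial values of $F$ held fixed, both sides of (\ref{DF}) are holomorphic on the whole stated range, so it holds there.
\end{proof}

For $k=1$ and $l=0$ we recover the Weyl-type relations of \cite{DurandII}, apart from the phases due to the signs in $K=-K_3$, $D_{0,-1}=-M_-$, and $D_{-1,0}=-P_3$. The power of a product need not be the product of the powers. Thus $(L^2)^{1/2}$ agrees with $L$ on $\bQ_\nu^\mu$, but with $-L$ on $P_\nu^{-\mu}$.

\subsection{Mixing of $P_\nu^\mu$ and $Q_\nu^\mu$}

The extra terms found in \cite{DurandII} for $M_+^\lambda P_\nu^\mu$ and $P_3^\lambda Q_\nu^\mu$ are instances of a general rule. Here $m$ and $n$ may have either sign.

\begin{proposition}
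The operator $D_{m,n}^\lambda$ carries $Q_\nu^\mu$ to a multiple of $Q_{\nu_\lambda}^{\mu_\lambda}$, identically in $\nu,\mu,\lambda$, if and only if $m\geq0$. It carries $P_\nu^\mu$ to a multiple of $P_{\nu_\lambda}^{\mu_\lambda}$ if and only if $n\leq0$.
\end{proposition}

\begin{proof}
By the reflections and Theorem~\ref{thm:Legendre}, it suffices to show for $m,n\geq0$ that $\bQ_{-\nu-1}^\mu$ is reproduced exactly when $m=0$, and $P_\nu^\mu$ exactly when $n=0$. By (\ref{connection}), these functions are multiples of $c(\nu,\mu)P_\nu^{-\mu}+\bQ_\nu^\mu$, with
\[
c=\Gamma(\mu-\nu)\cos\pi\nu\qquad\text{and}\qquad c=\frac{\pi}{2\Gamma(\nu-\mu+1)\sin\pi\mu},
\]
respectively. Such a combination is reproduced exactly when
\[
\frac{c(\nu_\lambda,\mu_\lambda)}{c(\nu,\mu)}=\omega_\lambda\frac{(\mu-\nu)_{(n-l)\lambda}}{(\nu-\mu+1)_{(m-l)\lambda}} .
\]
This holds in the first case if $m=0$, and in the second if $n=0$. Conversely, the right side depends on $\nu$ and $\mu$ only through $\nu-\mu$. The same is true of $\cos\pi\nu_\lambda/\cos\pi\nu$ only if $m=0$, and of $\sin\pi\mu/\sin\pi\mu_\lambda$ only if $n=0$.
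\end{proof}

\subsection{Action of the exponentials and generating functions}
\label{subsec:exp}

Equations (\ref{MB}) and (\ref{DF}) give $e^{-uD_{m,n}}F$ explicitly for every solution and all parameters. There is also a form in which no Legendre function appears under the integral.

Let $\re\nu>0$ and $\re\mu>0$, and suppose that no critical index is a nonpositive integer at $\lambda=0$. The finite sum in (\ref{MB}) can then be absorbed by moving the contour to a path $\mathcal{B}$ from $-i\infty$ to $i\infty$ which has $0,1,2,\dots$ on its right and the poles of $D_{m,n}^\lambda$ on its left. We can keep $\mathcal{B}$ in $\re\lambda>-1/(2k)$. The double integrals obtained from (\ref{Qint})--(\ref{cR}) converge absolutely for $\arg u=\phi$, and an interchange of the integrations gives
\begin{align*}
e^{-uD_{m,n}}\bQ_\nu^\mu(z)&=\frac{S^\mu}{2^{\nu+1}\Gamma(\nu+1)}\int_{-1}^1\frac{(1-\tau^2)^\nu}{(z-\tau)^\sigma}\,\mathcal{E}_Q(uR_Q)\,d\tau,\\
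e^{-uD_{m,n}}P_\nu^{-\mu}(z)&=\frac{S^\mu}{2^\mu\sqrt\pi\,\Gamma(\mu+\frac12)}\int_{-1}^1\frac{(1-\tau^2)^{\mu-1/2}}{(z-\tau S)^\sigma}\,\mathcal{E}_P(uR_P)\,d\tau,
\end{align*}
where
\[
\mathcal{E}_{Q,P}(w)=\frac1{2\pi i}\int_{\mathcal{B}}\Gamma(-\lambda)\,c_{Q,P}(\lambda)\,w^\lambda\,d\lambda .
\]
The kernels are Meijer $G$-functions, by the multiplication formula for the gamma function. These are generating functions, in the sense of (\ref{Gevrey}), for the sequences $\bQ_{\nu+mj}^{\mu+nj}$ and $P_{\nu+mj}^{-\mu-nj}$.

\section{Jacobi functions and complex arguments}
\label{sec:Jacobi}

\subsection{Stepping operators from sl(4)}

We write the Jacobi functions as solutions of the hypergeometric equation
\[
x(1-x)F''+[c-(a+b+1)x]F'-abF=0,
\]
and put $\bF={}_2F_1(a,b;c;x)/\Gamma(c)$ and $\partial=d/dx$. There are twelve first-order stepping operators, the root vectors of sl(4) \cite{Miller73,Derezinski}. They are the following, together with those obtained from the last two rows by exchanging $a$ and $b$ (\cite{DLMF}, \S15.5):
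\[
\begin{array}{c|l|l}
\text{shift of }(a,b,c)&\text{operator}&\text{operator for the opposite shift}\\ \hline
(1,1,1)&\partial&x(1-x)\partial+c-1-(a+b-1)x\\
(0,0,1)&(1-x)\partial+c-a-b&x\partial+c-1\\
(1,0,1)&a-(1-x)\partial&x(1-x)\partial+c-1-bx\\
(1,0,0)&x\partial+a&x(1-x)\partial+c-a-bx
\end{array}
\]
Each operator changes exactly two of the four numbers
\[
y=a,\quad c-a,\quad b,\quad c-b
\]
by one unit. It carries $\bF$ to the shifted $\bF$ multiplied by the product of the numbers that it raises. A calculation with (\ref{Xmatrix}) shows that its determinant is, up to sign and powers of $x$ and $1-x$, the product of a factor $y$ for each number raised and a factor $y-1$ for each number lowered.

Let $(\alpha,\beta,\gamma)\neq0$ be any integer shift of $(a,b,c)$, and let $\Delta y$ be the resulting shift of $y$. The vector $(\alpha,\gamma-\alpha,-\beta,\beta-\gamma)$ has sum zero, and the twelve operators correspond to the differences of two coordinate vectors. The shift is therefore effected by a product $D$ of $k=\frac12\sum|\Delta y|$ operators in which no $y$ is both raised and lowered. Then
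\begin{equation}
\label{DFinteger}
D\,\bF(a,b;c;x)=\prod_{\Delta y>0}(y)_{\Delta y}\ \bF(a+\alpha,b+\beta;c+\gamma;x).
\end{equation}
The determinant of $D$ has $2k$ distinct linear factors, none of them constant along the direction $(\alpha,\beta,\gamma)$. Hence $D$ is regular of order $k$, and Theorem~\ref{thm:general} applies at every $x\neq0,1$.

The proof of Proposition~\ref{prop:all} carries over, with the continuations taken around $0$ and $1$. Every operator with this shift, and with coefficients rational in $x$ and polynomial in $a,b,c$, is thus a polynomial multiple of $D$ on the solutions. By (\ref{DFinteger}), $D$ does not depend on the choice of its factors.

\subsection{Weyl-type relations}

To evaluate $D^\lambda$, we pass to $f=x^{c/2}(1-x)^{(a+b-c+1)/2}F$, which satisfies an equation $f''=qf$. We keep the name $D$ for the transformed operator. Its multipliers are those of the original operator times $x^{\gamma/2}(1-x)^{(\alpha+\beta-\gamma)/2}$.

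Along the line $(a,b,c)+s(\alpha,\beta,\gamma)$, the exponent differences at $0,1,\infty$ change at the rates $v_0=\gamma$, $v_1=\alpha+\beta-\gamma$, and $v_\infty=\alpha-\beta$. The function $q$ is quadratic in $s$, with leading coefficient
\[
\chi^2=\frac{v_0^2}{4x^2}+\frac{v_1^2}{4(1-x)^2}+\frac{v_0^2+v_1^2-v_\infty^2}{4x(1-x)}\not\equiv0 .
\]
On solutions, $Df=\xi f'+\eta f$ with $\xi=\xi_0s^{k-1}+\cdots$ and $\eta=\eta_0s^k+\cdots$. The multipliers are $\rho_\pm=\eta_0\pm\xi_0\chi$. Put $\delta=q(x,s+1)-q(x,s)$. The condition that $Df$ solve the shifted equation is
\[
\xi''+2\eta'=\delta\,\xi,\qquad\eta''+2\xi'q+\xi q'=\delta\,\eta .
\]
The highest powers of $s$ give $\eta_0'=\chi^2\xi_0$ and $(\xi_0\chi)'=\chi\eta_0$, that is,
\begin{equation}
\label{rhoprime}
\rho_\pm'=\pm\chi\rho_\pm .
\end{equation}

A \emph{trajectory} will mean a curve along which $\chi\,dx$ is real, which avoids $0,1,\infty$ and the zeros of $\chi$, and which tends at each end to a point $e\in\{0,1,\infty\}$ with $v_e\neq0$. The two ends may be at the same point. By (\ref{rhoprime}), $\arg\rho_\pm$ is constant on a trajectory. An angle admissible at one of its points is therefore admissible at all of them.

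The trajectories cover a dense set. Indeed, $\rho_+/\rho_-$ is a nonconstant meromorphic function on the compact Riemann surface of $\chi$, with logarithmic differential $2\chi\,dx$. Its zeros and poles thus lie over the points $e$ with $v_e\neq0$. All but finitely many open rays from $0$ to $\infty$ avoid its critical values, and also its values over $0,1,\infty$ and over the zeros of $\chi$. The lifts of these rays project to trajectories. Since admissibility is an open condition, it suffices to evaluate $D^\lambda$ on a trajectory.

The equation $f''=qf$ is unchanged when the sign of an exponent difference is reversed. It also keeps its form under the M\"obius maps $x\mapsto\tilde x$ which permute $0,1,\infty$, with $\tilde f=(d\tilde x/dx)^{1/2}f$. These substitutions carry $D$ to a constant multiple of the operator for the transformed shift, since each of the two is a polynomial multiple of the other. They bring any end of a trajectory to the case $e=0$, $\gamma>0$.

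\begin{theorem}
\label{thm:Jacobi}
Let $\phi$ be admissible on a trajectory with an end at $x=0$, and let $\gamma>0$. Put $(a_\lambda,b_\lambda,c_\lambda)=(a,b,c)+\lambda(\alpha,\beta,\gamma)$, and continue
\[
f_\lambda(x)=x^{c_\lambda/2}(1-x)^{(a_\lambda+b_\lambda-c_\lambda+1)/2}\,\bF(a_\lambda,b_\lambda;c_\lambda;x)
\]
along the trajectory from that end. Then $\arg x$ has a limit $\psi$ at the end, there is a unique integer $j$ with $|\phi+\frac12\gamma\psi+2\pi j|<\pi$, and
\begin{equation}
\label{DJacobi}
D^\lambda f_0=e^{2\pi ij\lambda}\prod_{\Delta y>0}(y)_{\lambda\Delta y}\ f_\lambda
\end{equation}
on the whole trajectory. For generic $a,b,c$, the solutions $f_0$ which belong to the two ends are independent. The two relations (\ref{DJacobi}) therefore determine $D^\lambda$ on every solution and, by continuity, for all parameters off the singular set.
\end{theorem}

\begin{proof}
For the hypergeometric equation, the quadratic in (\ref{multipliers}) is
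\[
x(1-x)\varpi^2+[\gamma-(\alpha+\beta)x]\varpi-\alpha\beta=0 .
\]
One root is regular at $x=0$, with value $\alpha\beta/\gamma$. For that root, the factors $\eta^0+\xi\varpi$ at $x=0$ are
\[
\frac{\alpha\beta}\gamma,\quad\frac{(\gamma-\alpha)(\gamma-\beta)}\gamma,\quad\frac{\alpha(\gamma-\beta)}\gamma,\quad\alpha
\]
for the middle column of the table, and $\gamma,\gamma,\gamma,\gamma-\alpha$ for the last column. Each is positive if the operator occurs in $D$. One multiplier of the transformed operator is therefore $\rho=x^{\gamma/2}(\rho_0+O(x))$ with $\rho_0>0$. Since $\arg\rho$ is constant, $\psi$ exists and $\frac12\gamma\psi=\arg\rho$. Admissibility gives the integer $j$.

Equation (\ref{DJacobi}) holds for positive integers $\lambda$ by (\ref{DFinteger}). Since $\gamma>0$, we have $|b_\lambda+N|\leq C|c_\lambda+N|$ for all integers $N\geq0$ and all $\lambda$ in some right half plane. Comparison with the binomial series gives
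\[
|{}_2F_1(a_\lambda,b_\lambda;c_\lambda;x)|\leq(1-C|x|)^{-|a_\lambda|}.
\]
For any $\epsilon>0$, this function and the power of $1-x$ in $f_\lambda$ are thus $O(e^{\epsilon|\lambda|})$ once $|x|$ is small enough. The gamma functions on the right of (\ref{DJacobi}), including $1/\Gamma(c_\lambda)$, have signed coefficient sum $\sum_{\Delta y>0}\Delta y-\gamma=k$, because $\sum\Delta y=2\gamma$. By the choice of $j$, the right side times $e^{i\phi\lambda}$ lies in $\cC_k$ at all points of the trajectory close to $0$. Theorem~\ref{thm:general}(d) proves (\ref{DJacobi}) at those points. It extends along the trajectory because $\phi$ remains admissible.

For the independence, use $\zeta=\int\chi\,dx$ as a coordinate. It maps the trajectory onto the real line. At the parameters $(a,b,c)+s(\alpha,\beta,\gamma)$, with $s$ large and positive, $W=\chi^{1/2}f$ satisfies
\[
\frac{d^2W}{d\zeta^2}=\bigl(s^2+O(s)\bigr)W .
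\]
The error is uniform in $\zeta$, since $\chi^2dx^2$ has a double pole at each end and the other terms have at most double poles. The solution which belongs to an end decays exponentially there, together with its derivative. If the two solutions were dependent, a nonzero $W$ would decay at both ends. Multiplication by $\overline W$ and integration would give
\[
\int\bigl[\,|dW/d\zeta|^2+(s^2+O(s))|W|^2\bigr]d\zeta=0,
\]
which is impossible for large $s$. The Wronskian of the two solutions is therefore an entire function of $a,b,c$ which is not identically zero.
\end{proof}

Substitution of (\ref{DJacobi}) in (\ref{MB}) gives the exponential of every stepping operator as an explicit Mellin--Barnes integral.

\subsection{Two applications}

The shift $(1,1,2)$ gives the second-order operator of \cite{Koornwinder74}. On $F$, with $x=1-r^2$,
\[
D=(1-x)\partial^2+(c-a-b-1)\partial=\frac14\Bigl(\frac{d^2}{dr^2}+\frac{2(a+b-c)+1}{r}\frac d{dr}\Bigr).
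\]
Its multipliers are $(1\pm r)^{-2}$, so $\phi=0$ is admissible for $0<x<1$. The arguments of \S\ref{sec:change}, with Euler's integral in place of (\ref{Qint}), give
\begin{align*}
D^\lambda\bF(a,b;c;x)&=(a)_\lambda(b)_\lambda(c-a)_\lambda(c-b)_\lambda\,\bF(a+\lambda,b+\lambda;c+2\lambda;x),\\
e^{-uD}\bF(a,b;c;x)&=\int_0^1\frac{\tau^{b-1}(1-\tau)^{c-b-1}}{\Gamma(b)\Gamma(c-b)(1-x\tau)^a}\,w^{-a}\,U\Bigl(a,2a-c+1,\frac1w\Bigr)d\tau .
\end{align*}
In the second formula $u>0$, $\re c>\re b>0$, and $w=u\tau(1-\tau)/(1-x\tau)$. The Tricomi function $U$ arises as the Mellin--Barnes integral of $\Gamma(-\lambda)(a)_\lambda(c-a)_\lambda w^\lambda$ (\cite{DLMF}, \S13.4).

The Legendre equation is the case $x=(1-z)/2$, $(a,b,c)=(\mu-\nu,\sigma,\mu+1)$, with $f=(1-z^2)^{1/2}F_\nu^\mu(z)$. For $m,n\geq0$, Proposition~\ref{prop:all} and a comparison of determinants show that the operator for the shift $(n-m,n+m,n)$ is a constant multiple of $(\nu+1)_mD_{m,n}$. Theorem~\ref{thm:Jacobi} and (\ref{scalar}) therefore evaluate $D_{m,n}^\lambda$ at every complex $z\neq\pm1$ and for every admissible angle. Here
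\[
\chi^2dx^2=\frac{n^2+m^2(z^2-1)}{(z^2-1)^2}\,dz^2 .
\]
For $n>m$, for example, the interval $(-1,1)$ is a trajectory. The Weyl-type operators on it reproduce the two Ferrers functions ${\rm P}_\nu^{-\mu}(\pm z)$.

\section{Remarks}

The proof of Theorem~\ref{thm:general} uses the Lie algebra only through the matrix $B$, and holds for systems of any rank. For another family, the existence of fractional powers thus reduces to the finite check of (\ref{degrees}) and of $\det B^0\neq0$. Part (d) then replaces the evaluation of an integral by a growth estimate.

Some hypothesis of this kind is needed. For $F'''=F$ and $D=d/dz$, there is on every ray a solution for which $e^{-uD}F$ grows exponentially, so no single Weyl contour serves all solutions. We have shown that the hypothesis always holds for the Legendre and Jacobi functions. It fails for most stepping operators of the confluent families, where different solutions grow like different powers of $j!$ under $D^j$. We have not treated those families, or higher-order analogues of the Riemann-type integrals of \cite{DurandII}.

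\end{document}
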